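\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amstext,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
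\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Lifting Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety over a perfect field $k$ of
characteristic $p>2$. We construct a projective abelian scheme $Y\to X$ whose
sheaf $\cD_{Y}$ of crystalline differential operators lifts to a flat, complete
sheaf of noetherian algebras over a finite extension of $W(k)$, and whose
cotangent bundle lifts formally together with its symplectic form. Thus every
variety is dominated by a smooth projective variety whose differential
operators lift to characteristic zero. The corresponding statement for the
varieties themselves was disproved by van Dobben de Bruyn. Over his surfaces we
also construct lifts defined over $W(k)$ itself, whose modules are exactly
Dodd's accessible modules over the Witt differential operators.
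\end{abstract}

\maketitle
\tableofcontents{}

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>2$ and let $X$ be a smooth
variety over $k$. Flat connections on $X$ are the modules over the sheaf
$\cD_{X}$ of crystalline differential operators, which is generated by functions
and vector fields. This sheaf is an Azumaya algebra on the Frobenius twist of
$T^{*}X$ (\cite{BMR}), and one thinks of it as a noncommutative form of the
cotangent bundle.

Suppose that $X$ is the special fibre of a smooth formal scheme $\mathfrak{X}$
over $W(k)$. Then $\cD_{X}$ is the reduction mod $p$ of Berthelot's sheaf
$\hD_{\mathfrak{X}}$ of arithmetic differential operators of level $0$
(\cite{Ber1}). This is a flat sheaf of noetherian $W(k)$-algebras, its modules
include the crystals on $X$, and its category of modules depends only on $X$.

Dodd has shown that this category is governed by a sheaf of rings even when
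$\mathfrak{X}$ does not exist. In \cite{Do} he constructs the Witt differential
operators $\hD_{W(X)}^{(0)}$, and he finds the category in question as the full
subcategory of \emph{accessible} modules. His ring is very large: it contains
the Witt vectors of $\cO_{X}$, and $\cD_{X}$ is only a small quotient of its
reduction mod $p$. One would like to know when the simplest possible picture
survives, in the sense of the following

\begin{defn}\label{def:lift}
Let $V$ be a complete discrete valuation ring of characteristic $0$, with
uniformizer $\pi$ and residue field $k$. A \emph{lift} of $\cD_{X}$ over $V$ is
a $\pi$-torsion-free, $\pi$-adically complete sheaf of $V$-algebras $\cR$ on
$X$, together with an isomorphism $\cR/\pi\cong\cD_{X}$.
\end{defn}

Let us recall what happens in the commutative case. Serre \cite{Se} found
smooth projective varieties which do not lift to characteristic zero. His
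examples are quotients of varieties which do lift, and for a long time it was an
open problem whether every smooth proper variety is \emph{dominated} by a smooth
proper variety which lifts (see \cite{vDdB}, Question 1, and the history given
there). The answer is no. By \cite{vDdB}, Theorem 1, if $C$ is a supersingular
curve of genus $\geq2$ over $\overline{\mathbb{F}}_{p}$ and $X\subset C^{3}$ is
a sufficiently general, sufficiently ample divisor, then no smooth proper
variety dominating $X$ is the special fibre of a flat proper scheme in mixed
characteristic.

Our main result is that, for differential operators and for cotangent bundles,
the answer is yes.

\begin{thm}\label{thm:main}
Let $X$ be a smooth projective variety over $k$. There is a projective abelian
scheme $f:Y\to X$ such that, for every sufficiently large integer $e$, the
following hold over $V=W(k)[p^{1/e}]$.

1) The sheaf $\cD_{Y}$ has a lift $\cR$ over $V$. Locally on $Y$ it is
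isomorphic to $\hD_{\fU}$, where $\fU$ is a local lift of $Y$; in particular it
is locally noetherian.

2) The cotangent bundle $T^{*}Y$ lifts to a smooth formal scheme over $V$, and
its canonical symplectic form lifts to a symplectic form.

3) If finitely many vector bundles $\cV_{i}$ on $X$ are fixed before $e$ is
chosen, then the right $\cD_{Y}$-modules $f^{*}\cV_{i}\otimes_{\cO_{Y}}\cD_{Y}$
lift to locally free $\cR$-modules.
\end{thm}

Parts 1) and 3) are proved in Section \ref{sec:D}, and part 2) in Section
\ref{sec:cot}. The obstruction in \cite{vDdB} comes from a line bundle which
cannot be lifted; part 3) shows that bundles on $X$ present no such obstruction
here. Combining the theorem with de Jong's alterations \cite{dJ}, we obtain

\begin{cor}
Every variety over $k$ is the target of a dominant rational map from a smooth
projective variety $Y$ such that $\cD_{Y}$ and $T^{*}Y$ lift to characteristic
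zero. If the variety is proper, the map can be taken to be a surjective
morphism.
\end{cor}

Let us explain the construction. Embed $X$ in $\mathbb{P}^{r}$, with
homogeneous coordinates $x_{i}$. Let $Z$ be the total space of
$\cO_{X}(-1)^{r+1}$, with fibre coordinates $y_{i}$, and consider the function
$t=\sum x_{i}y_{i}$. Its nonzero fibres are copies of Jouanolou's affine torsor
over $X$ (\cite{Jo}), and its zero fibre is a vector bundle over $X$. So every
obstruction group on this family is killed by a fixed power of $t$. We set
$t=\pi=p^{1/e}$. The obstructions to passing from $k[t]/t^{e}=V/p$ to $V$ can
then be removed by changing the last few $\pi$-adic digits, and the number of
digits involved does not depend on $e$. The result is a formal scheme $\fZ$ over
$V$ with a map to $X$ defined modulo almost all of $p$. This is enough for
Taylor series to converge, so that $\cD$-modules can be pulled back to $\fZ$.

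The fibres of $\fZ$ over $X$ are not proper. To reach a projective variety we
turn the coordinates on these fibres into \emph{momenta}: we look for a
projective $Y\to X$ on which they are commuting vertical vector fields. This
asks for an abelian scheme whose Lie algebra has an ample subbundle. Such
families do not exist in characteristic zero, but in characteristic $p$ they are
provided by the construction of Moret-Bailly \cite{MB}, which R\"ossler and
Schr\"oer \cite{RS} have used to produce non-liftable varieties. The equation
$t=\pi$ is then absorbed by twisting with a $\Ga$-torsor over $Y$.

Because of this twist, we do not identify the modules over the ring $\cR$ of
Theorem \ref{thm:main} with Dodd's accessible modules. For a class of varieties
which includes the surfaces of \cite{vDdB}, both the twist and the ramification
can be avoided.

\begin{thm}\label{thm:acc}
Suppose $k$ is algebraically closed. Let $C$ be a product of smooth projective
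curves, and let $X\subset C$ be a smooth complete intersection of divisors
$X_{j}$ with $H^{1}(C,\cO(X_{j}))=0$. Let $Y=\Pic^{0}(C)\times X$, and let $\cL$
be the restriction to $Y$ of the Poincar\'e bundle.

1) The sheaf $\cL\otimes\cD_{Y}\otimes\cL^{-1}$ of differential operators on
$\cL$ has a lift $\cR$ over $W(k)$, which is locally isomorphic to $\hD_{\fU}$.

2) For each $n\geq1$, the category of all $\cR/p^{n}$-modules is equivalent to
the category of accessible $\hD_{W(Y)}^{(0)}/p^{n}$-modules.
\end{thm}

This is proved in Section \ref{sec:acc}. So Dodd's category can be the full
module category of a flat noetherian ring on a variety which is not dominated by
any liftable one.

We should say what is not proved. Our lifts are $\pi$-adic, as are the rings of
Berthelot and Dodd, whereas \cite{vDdB} concerns proper schemes. We do not lift
the order filtration of $\cD_{Y}$ or the zero section of $T^{*}Y$. We do not
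know whether one can always take $Y=X$, or $V=W(k)$, and the argument does not
cover $p=2$.

Several of the tools are borrowed. The digit-by-digit correction is the
Newton--Tougeron argument, as used by Elkik \cite{El}. The Taylor isomorphism
between pullbacks is due to Berthelot \cite{Ber2}, and we use it in the form
Dodd gave it for maps to the Witt vectors, as an equality of bimodules inside a
space of linear maps. Section \ref{sec:acc} rests on the universal extension of
Mazur and Messing \cite{MM}, and the module constructed there is an instance of
the Fourier transform of Laumon \cite{La} and Rothstein \cite{Ro}. The structure
of a given lift of $\cD_{X}$ was studied by Stewart and Vologodsky \cite{SV}; we
know of no earlier existence theorem beyond the liftable case.

\subsection{Notations and conventions}

The field $k$ is perfect of characteristic $p>2$. We write
$V=W(k)[\pi]/(\pi^{e}-p)$ and $V_{n}=V/\pi^{n}$. For $n\leq e$ we identify
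$V_{n}$ with $k[t]/t^{n}$ by $t\mapsto\pi$. Gothic letters denote smooth
$\pi$-adic formal schemes over $V$; over such a base, $\Ga$, $\mathbb{A}^{r}$
and cotangent bundles are understood to be $\pi$-adically completed.

If $\fU$ is affine with \'etale coordinates $x_{1},\dots,x_{m}$, then $\hD(\fU)$
is the ring of sums $\sum_{I}a_{I}\partial^{I}$ with $a_{I}\in\cO(\fU)$ tending
to $0$. Angle brackets, as in $\cO(\fU)\langle y\rangle$, denote $\pi$-adically
completed polynomials. A subbundle is always locally a direct summand. We often
denote a vector bundle and its pullbacks by the same letter.

\section{A family of abelian varieties}\label{sec:family}

In this section we construct $Y$, and we lift its pullback to the total space of
a vector bundle over $X$. Fix an embedding $X\subset\mathbb{P}^{r}$ and set
\[
\cE=\cO_{X}(1)^{r+1},\qquad\varepsilon=(x_{0},\dots,x_{r})\in\Gamma(X,\cE),
\qquad\cF=\cE/\cO_{X}\varepsilon .
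\]
The section $\varepsilon$ vanishes nowhere, so $\cF$ is a vector bundle of rank
$r$.

\begin{lem}\label{lem:G}
There is an extension of commutative group schemes over $X$
\[
0\to\Ga\to G\to Y\to0,
\]
with $Y$ a projective abelian scheme, and an embedding of $\cE$ as a subbundle
of $\Lie(G/X)$ which takes $\varepsilon$ to the standard generator of
$\Lie(\Ga)$.
\end{lem}

\begin{proof}
Choose a surjection $\lambda:\cO_{X}^{n}\to\cE$, and let $\mathfrak{h}$ be the
kernel of
\[
\cO_{X}^{n}\oplus\cO_{X}\to\cE,\qquad(v,a)\mapsto\lambda(v)+a\varepsilon .
\]
The first projection identifies $\mathfrak{h}$ with the subbundle
$\lambda^{-1}(\cO_{X}\varepsilon)$ of $\cO_{X}^{n}$.

Let $A$ be the $n$th power of a supersingular elliptic curve over $k$. The Lie
algebra $k^{n}\oplus k$ of $A\times\Ga$ has zero bracket and zero $p$-operation.
So $\mathfrak{h}$ is the Lie algebra of a finite flat subgroup scheme
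$H\subset(A\times\Ga)_{X}$ of height one (\cite{SGA3}, VII$_{A}$, \S7), and $H$
maps to $A_{X}$ by a closed immersion. Put $G=(A\times\Ga)_{X}/H$ and
$Y=A_{X}/H$. Then $G$ is an extension of $Y$ by $\Ga$, and $Y$ is projective
because it is finite over $A^{(p)}\times X$. The map
$\cO_{X}^{n}\oplus\cO_{X}\to\Lie(G/X)$ has kernel $\mathfrak{h}$ on every fibre.
Its image is therefore a subbundle isomorphic to $\cE$, in which $\varepsilon$
is the image of $(0,1)$.
\end{proof}

Now let $Z=\mathrm{Spec}_{X}(\Sym\cE)$. It carries a tautological linear form
$z:\cE\to\cO_{Z}$, and the function $t=z(\varepsilon)$ defines a smooth morphism
$Z\to\mathbb{A}^{1}$. Let $Z_{n}$ be the subscheme $t^{n}=0$. For $n\leq e$ it
is a smooth $V_{n}$-scheme, on which $z(\varepsilon)=\pi$. Note that $Z_{1}$ is
the total space of $\cF^{\vee}$.

\begin{lem}\label{lem:torsion}
Let $\cV$ be a vector bundle on $X$. There is an integer $b$ such that $t^{b}$
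annihilates $H^{i}(Z_{n},\cV)$ for all $i>0$ and all $n\geq1$.
\end{lem}

\begin{proof}
We have $H^{i}(Z,\cV)=\bigoplus_{j\geq0}H^{i}(X,\cV\otimes\Sym^{j}\cE)$, and
$\Sym^{j}\cE$ is a sum of copies of $\cO_{X}(j)$. By Serre vanishing there is an
$a$ such that the terms with $i>0$ and $j\geq a$ are zero. As $t$ raises $j$ by
one, $t^{a}$ kills $H^{i}(Z,\cV)$ for $i>0$. The exact sequence
$H^{i}(Z,\cV)\to H^{i}(Z_{n},\cV)\to H^{i+1}(Z,\cV)$ shows that $b=2a$ works.
\end{proof}

The point is that $b$ does not depend on $e$. This gives

\begin{prop}\label{prop:lift}
There is an integer $b\geq1$ with the following property. Let $e>10b$ and put
$N=e-5b$. Then there exist

1) a smooth formal scheme $\fZ$ over $V$,

2) a formal abelian scheme $\fS\to\fZ$ and a commutative extension
$0\to\Ga\to\fG\to\fS\to0$,

3) a subbundle $\widetilde{\cE}\subset\Lie(\fG/\fZ)$ containing the generator
$\varepsilon$ of $\Lie(\Ga)$, and a linear form
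$z:\widetilde{\cE}\to\cO_{\fZ}$ with $z(\varepsilon)=\pi$,

\noindent whose reduction mod $\pi^{N}$ is $Z_{N}$, equipped with the pullbacks
of $Y$, $G$, $\cE$ and with its tautological form. If finitely many vector
bundles $\cV_{i}$ on $X$ are given, then $b$ can be chosen so that their
pullbacks to $Z_{1}$ lift to $\fZ$ as well.
\end{prop}

\begin{proof}
We lift the data one at a time. Each is a standard deformation problem, whose
obstructions lie in $H^{j}$ of a vector bundle $\Theta$:
\[
\begin{array}{lcl}
\text{object} & j & \Theta\\ \hline
\text{the smooth scheme} & 2 & \text{an extension of }T_{X}\text{ by }\cF^{\vee}\\
\text{the abelian scheme} & 1 & \Lie(Y^{\vee}/X)\otimes\Lie(Y/X)\\
\text{the extension by }\Ga & 1 & R^{1}f_{*}\cO_{Y}\\
\text{the subbundle} & 1 & \mathcal{H}om(\cF,\Lie(G/X)/\cE)\\
\text{the linear form} & 1 & \cF^{\vee}\\
\text{the bundle }\cV_{i} & 2 & \mathcal{E}nd(\cV_{i})
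\end{array}
\]
For the first, second and last rows see \cite{Il}, \S8.5. In the rows with $j=1$
the objects have no infinitesimal automorphisms, and their lifts over a square
zero ideal exist locally and form a torsor. For the third row this is because
extensions of an abelian scheme by $\Ga$ are classified by the sections of
$R^{1}f_{*}\cO$ (\cite{MM}, Chapter I, \S1). In the fourth and fifth rows we are
lifting a section of a Grassmannian and of an affine bundle.

By Lemma \ref{lem:torsion} we can choose $b\geq1$ so that $t^{b}$ kills
$H^{j}(Z_{n},\Theta)$ for every row and every $n$. Put $m=b+1$.

Consider one row, the earlier ones having been lifted over $V$. Suppose the
object $\xi$ is given over $V_{n}$, where $n\geq2b+1$, and that modulo $\pi^{m}$
everything agrees with the data on $Z_{m}$. The kernels of
\[
V_{n+m}\to V_{n}\qquad\text{and}\qquad V_{n+1}\to V_{n-b}
\]
have square zero, and they are free $V_{m}$-modules on $\pi^{n}$ and
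$\pi^{n-b}$. So the obstruction $o$ to lifting $\xi$ to $V_{n+m}$ and the
obstruction $o'$ to lifting $\xi\bmod\pi^{n-b}$ to $V_{n+1}$ both lie in
$H^{j}(Z_{m},\Theta)$. Local solutions of the first problem reduce to local
solutions of the second, and the induced map of kernels is multiplication by
$\pi^{b}$. Hence $o'=\pi^{b}o=0$. Thus there is an object over $V_{n+1}$ which
agrees with $\xi$ modulo $\pi^{n-b}$. Repeating this with $n+1,n+2,\dots$ and
passing to the limit, we obtain an object over $V$ which agrees with $\xi$
modulo $\pi^{n-b}$.

We start with $Z_{e}$ over $V_{e}$ and apply this to the first five rows in
turn, with $n=e,e-b,\dots,e-4b$. The result agrees with the given data modulo
$\pi^{N}$. The last row is then treated with $n=N$.
\end{proof}

Since $N>e/2$ and $p>2$, we have
\begin{equation}\label{eq:N}
\frac{e}{p-1}<N\leq e .
\end{equation}
We fix these data for the next two sections. The projection defines a
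$\Ga$-equivariant affine morphism
\[
q:\fG\otimes_{V}V_{N}=G\times_{X}Z_{N}\longrightarrow G\otimes_{k}V_{N}.
\]
For an open subset $U\subset Y$ we write $\fS_{U}$ and $\fG_{U}$ for the open
parts of $\fS$ and $\fG$ lying above $U$.

\section{Differential operators}\label{sec:D}

In this section we construct $\cR$ as a ring of endomorphisms. The module on
which it acts is obtained by pulling back the differential operators along $q$,
and then identifying each vector field $v\in\widetilde{\cE}$ with the function
$z(v)$.

\subsection{Two lemmas}

Here $N$ may be any integer satisfying \eqref{eq:N}. Let
$\varphi:\mathfrak{T}\to\fP$ be a morphism of smooth affine formal schemes,
where $\fP$ has \'etale coordinates $x_{i}$. Define
\[
T_{\varphi}=\Big\{\sum_{I}b_{I}\cdot\varphi^{*}\circ\partial^{I}\ \Big|\
b_{I}\in\cO(\mathfrak{T}),\ b_{I}\to0\Big\}\subset
\Hom_{V}(\cO(\fP),\cO(\mathfrak{T})).
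\]

\begin{lem}\label{lem:Taylor}
1) The $b_{I}$ are unique, so that
$T_{\varphi}=\cO(\mathfrak{T})\widehat{\otimes}_{\cO(\fP)}\hD(\fP)$. This space
is stable under composition on the right with $\hD(\fP)$, and on the left with
vector fields on $\mathfrak{T}$.

2) If $\psi\equiv\varphi$ mod $\pi^{N}$, then $T_{\psi}=T_{\varphi}$ and
$\psi^{*}-\varphi^{*}\in\pi T_{\varphi}$.
\end{lem}

\begin{proof}
1) If a sum vanishes and $I$ is minimal with $b_{I}\neq0$, then evaluating on
$x^{I}$ gives $I!\,b_{I}=0$, which is absurd. Stability on the right is clear.
Stability on the left follows from the chain rule
\begin{equation}\label{eq:chain}
v\circ(b\cdot\varphi^{*}\circ P)=v(b)\cdot\varphi^{*}\circ P+
\sum_{i}b\,v(\varphi^{*}x_{i})\cdot\varphi^{*}\circ\partial_{i}P .
\end{equation}

2) For $I\neq0$ the $\pi$-adic valuation of $I!$ is at most $(|I|-1)e/(p-1)$, so
\begin{equation}\label{eq:val}
\mathrm{val}_{\pi}\Big(\frac{\pi^{N|I|}}{I!}\Big)\geq
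N+(|I|-1)\Big(N-\frac{e}{p-1}\Big).
\end{equation}
By \eqref{eq:N}, the series
\[
\sum_{I}\frac{(\psi^{*}x-\varphi^{*}x)^{I}}{I!}\cdot\varphi^{*}\circ\partial^{I}
\]
therefore lies in $\varphi^{*}+\pi T_{\varphi}$. By the Leibniz rule it is a
ring homomorphism. It agrees with $\psi^{*}$ on the $x_{i}$ and modulo $\pi$, so
it equals $\psi^{*}$, the coordinates being \'etale. Hence
$T_{\psi}\subset T_{\varphi}$, and equality follows by symmetry.
\end{proof}

\begin{lem}\label{lem:free}
Let $D$ be a $V$-algebra and $T$ a right $D$-module, both $\pi$-torsion-free and
$\pi$-adically complete. Let $u\in T$, and let $\theta_{1},\dots,\theta_{r}$ be
commuting endomorphisms of $T$. Suppose there is an isomorphism of right modules
$T/\pi\cong(D/\pi)[z_{1},\dots,z_{r}]$ under which $u=1$ and $\theta_{a}$ is
left multiplication by $\delta_{a}-z_{a}$, for some $\delta_{a}\in D/\pi$. Then
$T/\sum_{a}\theta_{a}T$ is free of rank one over $D$, with basis $u$.
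\end{lem}

\begin{proof}
Consider the map of right modules
\[
D\langle y_{1},\dots,y_{r}\rangle\to T,\qquad
\sum_{J}y^{J}P_{J}\mapsto\sum_{J}\theta^{J}(u)P_{J}.
\]
Modulo $\pi$, the element $\theta^{J}(u)$ is $(-z)^{J}$ plus terms of lower
degree in $z$. So the map is bijective modulo $\pi$, and hence bijective. It
carries multiplication by $y_{a}$ to $\theta_{a}$, and the lemma follows.
\end{proof}

\subsection{The local construction}

Call an open subset $U\subset Y$ \emph{small} if it is affine, has \'etale
coordinates, and lies over an affine open $X_{0}\subset X$ on which $\cE$ has a
basis $\varepsilon,v_{1},\dots,v_{r}$. The small open sets form a basis of the
topology. For such a $U$, the part $\fZ_{0}$ of $\fZ$ above $X_{0}$ is affine,
as are $\fS_{U}$ and $\fG_{U}$. We lift the $v_{a}$ to sections of
$\widetilde{\cE}$ over $\fZ_{0}$, and put $z_{a}=z(v_{a})$. The special fibre of
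$\fS_{U}$ is then $U\times\mathbb{A}^{r}$, with the $z_{a}$ as coordinates on
the second factor.

\begin{defn}
A \emph{chart} over a small open set $U$ is a $\Ga$-torsor $\fP\to\fU$ over a
smooth formal scheme, together with an identification of its reduction mod
$\pi^{N}$ with the torsor $(G|_{U}\to U)\otimes_{k}V_{N}$.
\end{defn}

Since $U$ is smooth and affine, charts exist, and any two are isomorphic. Fix
one, and write $\fP=\fU\times\Ga$ with coordinate $\tau$ on $\Ga$. There is an
equivariant lift $\varphi:\fG_{U}\to\fP$ of $q$: one lifts the map to $\fU$ by
smoothness, and one lifts the trivialization $q^{*}\tau$ of the torsor
$\fG_{U}\to\fS_{U}$. By Lemma \ref{lem:Taylor}, $T_{\varphi}$ does not depend on
the choice of $\varphi$.

The $\Ga$-actions are generated by $\varepsilon$ on $\fG_{U}$ and by
$\partial_{\tau}$ on $\fP$. Let $T_{\varphi}^{\varepsilon}$ be the set of
$P\in T_{\varphi}$ with $\varepsilon\circ P=P\circ\partial_{\tau}$, and let
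$\hD(\fP)^{\varepsilon}$ be the centralizer of $\partial_{\tau}$. By
\eqref{eq:chain} the condition says that the coefficients are killed by the
derivative in $\tau$. As we are in characteristic zero, it says that they are
independent of $\tau$. Therefore
\begin{align*}
D_{\fP}&:=\hD(\fP)^{\varepsilon}/(\partial_{\tau}-\pi)\cong\hD(\fU),\\
T_{\fP}&:=T_{\varphi}^{\varepsilon}/T_{\varphi}^{\varepsilon}(\partial_{\tau}-\pi)
\cong\cO(\fS_{U})\widehat{\otimes}_{\cO(\fU)}\hD(\fU).
\end{align*}
The ring $D_{\fP}$ and the right $D_{\fP}$-module $T_{\fP}$ depend only on the
chart, although the displayed isomorphisms involve choices. The identification
$D_{\fP}/\pi=\cD_{Y}(U)$ is canonical: it sends an invariant vector field on
$G|_{U}$ to its projection to $U$.

A section $v$ of $\widetilde{\cE}$ over $\fZ_{0}$ is a translation invariant
vector field on $\fG$ along the fibres over $\fZ$. Since $\fG$ is commutative,
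these vector fields commute with each other, and they are linear over
$\cO(\fZ_{0})$. So the operators
\[
\theta_{v}=v-z(v)
\]
act on $T_{\fP}$, by composition on the left, as commuting endomorphisms. We
define
\[
M_{\fP}=T_{\fP}\Big/\sum_{v}\theta_{v}T_{\fP}.
\]
We have $\theta_{gv}=\theta_{v}\circ g$ for $g\in\cO(\fZ_{0})$. Moreover
$\theta_{\varepsilon}$ acts as zero, precisely because $z(\varepsilon)=\pi$. So
the sum may be taken over $v_{1},\dots,v_{r}$ alone; in particular it does not
depend on $X_{0}$.

\begin{prop}\label{prop:free}
The right $D_{\fP}$-module $M_{\fP}$ is free of rank one, with basis
$\varphi^{*}$. The class of this basis element modulo $\pi$ is independent of
$\varphi$.
\end{prop}

\begin{proof}
We have
$T_{\fP}/\pi=\cO(U)[z]\otimes_{\cO(U)}\cD_{Y}(U)=\cD_{Y}(U)[z_{1},\dots,z_{r}]$.
Modulo $\pi$, the vector field $v_{a}$ is pulled back from $G$. It kills the
$z_{b}$, and it projects to a vector field $\overline{v}_{a}$ on $U$. In
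\eqref{eq:chain} the term involving $\partial_{\tau}$ vanishes in $T_{\fP}/\pi$.
So $\theta_{v_{a}}$ acts as left multiplication by $\overline{v}_{a}-z_{a}$, and
Lemma \ref{lem:free} applies. The last statement is Lemma \ref{lem:Taylor},
part 2).
\end{proof}

\subsection{Gluing}

The rings $D_{\fP}$ cannot be glued by isomorphisms of charts, since these need
not satisfy the cocycle condition. The endomorphism rings behave better.

\begin{prop}\label{prop:glue}
An isomorphism of charts $\sigma:\fP\to\fP'$ induces an isomorphism
\[
\End_{D_{\fP}}(M_{\fP})\xrightarrow{\sim}\End_{D_{\fP'}}(M_{\fP'}),
\]
and this isomorphism does not depend on $\sigma$.
\end{prop}

\begin{proof}
The map $\sigma\circ\varphi$ is an equivariant lift of $q$, and
$P\mapsto P\circ\sigma^{*}$ is a bijection from $T_{\varphi}$ to
$T_{\sigma\circ\varphi}$. It commutes with composition on the left, and it is
semilinear for the ring isomorphism $Q\mapsto(\sigma^{*})^{-1}Q\sigma^{*}$,
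which preserves $\partial_{\tau}$. It therefore gives a semilinear bijection
$M_{\fP}\to M_{\fP'}$, and by conjugation an isomorphism of endomorphism rings.
This is compatible with composition in $\sigma$.

It remains to see that an automorphism $\sigma$ of $\fP$ induces the identity.
Such a $\sigma$ is congruent to the identity mod $\pi^{N}$. By Lemma
\ref{lem:Taylor}, $\sigma^{*}$ lies in $T_{\mathrm{id}}=\hD(\fP)$, and it
commutes with $\partial_{\tau}$. So the bijection of $M_{\fP}$ is right
multiplication by an element of $D_{\fP}$, which commutes with every
$D_{\fP}$-linear endomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, parts 1) and 3)]
For $U$ small put $\cR(U)=\End_{D_{\fP}}(M_{\fP})$. By Proposition
\ref{prop:glue} this ring is independent of the chart, and restricting charts to
smaller open sets gives restriction maps. Once $\fP$, $\tau$ and $\varphi$ are
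chosen over $U$, the basis $\varphi^{*}$ identifies $\cR$ with $\hD_{\fU}$ on
the affine open subsets of $U$. So $\cR$ extends to a sheaf on $Y$ which is
locally isomorphic to $\hD_{\fU}$. In particular it is $\pi$-torsion-free,
complete and locally noetherian.

Reducing modulo $\pi$ gives isomorphisms $\cR(U)/\pi\cong\cD_{Y}(U)$. They do not
depend on $\varphi$, by Proposition \ref{prop:free}. They do not depend on the
chart either: $\sigma$ carries the basis $\varphi^{*}$ to the basis
$(\sigma\circ\varphi)^{*}$, and the ring isomorphism $D_{\fP}\to D_{\fP'}$
reduces to the identity on functions and vector fields. So they glue to an
isomorphism $\cR/\pi\cong\cD_{Y}$. This proves 1).

For 3), left multiplication gives homomorphisms $\cO(\fZ_{0})\to\cR(U)$,
compatible with restriction. Modulo $\pi$ they restrict to
$f^{*}:\cO(X_{0})\to\cD_{Y}(U)$. Let $\widetilde{\cV}_{i}$ be the lift of
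$\cV_{i}$ to $\fZ$ given by Proposition \ref{prop:lift}. Then the modules
$\widetilde{\cV}_{i}(\fZ_{0})\otimes_{\cO(\fZ_{0})}\cR(U)$ form a locally free
right $\cR$-module, whose reduction is $f^{*}\cV_{i}\otimes_{\cO_{Y}}\cD_{Y}$.
\end{proof}

\section{The cotangent bundle}\label{sec:cot}

In this section we carry out the classical version of the same construction.
The module $M_{\fP}$ is replaced by a coisotropic subscheme, and the Taylor
series by Hamiltonian flows.

Let $\mathfrak{M}$ be the quotient by $\Ga$ of the locus
$\langle\xi,\varepsilon\rangle=\pi$ in the cotangent bundle of $\fG$ over $V$. A
local trivialization $\tau$ of $\fG\to\fS$ identifies $\mathfrak{M}$ with
$T^{*}\fS$, by $\xi\mapsto\xi-\pi\,d\tau$. Two such identifications differ by
translation by an exact form, so $\mathfrak{M}$ carries a symplectic form
$\omega$. We normalize the Poisson bracket by
$\{\langle\xi,v\rangle,g\}=v(g)$. In the same way let $Y^{\sharp}$ be the
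quotient by $\Ga$ of the locus $\langle\eta,\varepsilon\rangle=\pi$ in
$T^{*}G\otimes_{k}V_{N}$. It is smooth over $V_{N}$, with special fibre
$T^{*}Y$.

A local section $v$ of $\widetilde{\cE}$ defines a function
$H_{v}=\langle\xi,v\rangle-z(v)$ on $\mathfrak{M}$. We have $H_{\varepsilon}=0$,
and $H_{gv}=gH_{v}$ for $g\in\cO_{\fZ}$. These functions Poisson commute, for
the same reason that the $\theta_{v}$ commute. Let $\Sigma\subset\mathfrak{M}$
be their common zero locus. There is a morphism
\[
\iota:Y^{\sharp}\to\Sigma\otimes_{V}V_{N},\qquad
(g,\eta)\mapsto\big((g,\eta|_{\cE}),\,q^{*}\eta\big).
\]
Here $\eta|_{\cE}$ is a linear form on $\cE$ with value $\pi$ on $\varepsilon$,
that is, a point of $Z_{N}$.

\begin{lem}\label{lem:Sigma}
The formal scheme $\Sigma$ is smooth, and $\iota$ is a closed immersion. Above a
small open set $U$ there are functions $\zeta_{1},\dots,\zeta_{r}$ and commuting
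vector fields $\Xi_{1},\dots,\Xi_{r}$ on $\Sigma$ such that

1) the ideal of $\iota(Y^{\sharp})$ is $(\pi^{N},\zeta_{1},\dots,\zeta_{r})$;

2) $\Xi_{a}(\zeta_{b})\equiv\delta_{ab}$ mod $\pi$;

3) the $\Xi_{a}$ lie in the kernel of $\omega|_{\Sigma}$, and their span does
not depend on any choices.

\noindent Modulo $\pi$, $\iota^{*}\omega$ is the canonical form on $T^{*}Y$.
\end{lem}

\begin{proof}
Modulo $\pi^{N}$ we have $\fG_{U}=G|_{U}\times\mathbb{A}^{r}$, and $q$ is the
first projection. So, above $U$,
\[
\mathfrak{M}\otimes_{V}V_{N}=Y^{\sharp}\times T^{*}\mathbb{A}^{r}.
\]
Write $z_{a},\zeta_{a}$ for the coordinates on $T^{*}\mathbb{A}^{r}$, and lift
the $\zeta_{a}$ arbitrarily. The subscheme $\Sigma$ is defined by the $r$
functions $H_{v_{a}}$, which reduce to $\langle\eta,v_{a}\rangle-z_{a}$. Hence
$\Sigma$ is smooth, its reduction is $Y^{\sharp}\times\mathbb{A}^{r}$ with
coordinates $\zeta_{a}$ on the second factor, and $\iota$ is the section
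$\zeta=0$. This gives 1) and the last statement.

Put $\Xi_{a}=\{H_{v_{a}},-\}$. Since the $H_{v_{a}}$ Poisson commute, these
vector fields commute and are tangent to $\Sigma$. The formula for $H_{v_{a}}$
gives 2). The contraction of $\omega$ with $\Xi_{a}$ is $\pm dH_{v_{a}}$, which
restricts to zero on $\Sigma$. Finally, on $\Sigma$ we have
$\{H_{gv},-\}=g\{H_{v},-\}$, so the span is independent of the basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2)]
Let $\Sigma^{\circ}\to\Sigma$ be the dilatation given locally by
\[
\cO(\Sigma^{\circ})=\cO(\Sigma)\langle\zeta_{1}/\pi^{N},\dots,\zeta_{r}/\pi^{N}\rangle .
\]
It depends only on the ideal of $\iota(Y^{\sharp})$, so it is globally defined.
It is smooth over $V$, and its special fibre is an $\mathbb{A}^{r}$-bundle over
$T^{*}Y$. The vector fields $\pi^{N}\Xi_{a}$ extend to $\Sigma^{\circ}$. Let
$\mathcal{A}$ be the sheaf on $T^{*}Y$ of functions on $\Sigma^{\circ}$ which
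are killed by all of them. We claim that $(T^{*}Y,\mathcal{A})$ is the required
lift.

We work above a small open set $U$. Let $\mathfrak{L}\subset\Sigma$ be the
smooth formal subscheme $\zeta=0$; its special fibre is $T^{*}U$. By
\eqref{eq:val}, the formula
\[
F^{*}g=\sum_{J}\frac{(\pi^{N}y)^{J}}{J!}\,(\Xi^{J}g)|_{\mathfrak{L}}
\]
defines a morphism $F:\mathfrak{L}\times\mathbb{A}^{r}\to\Sigma$. As the
$\Xi_{a}$ commute, $F$ carries $\partial/\partial y_{a}$ to $\pi^{N}\Xi_{a}$. By
\eqref{eq:val} and Lemma \ref{lem:Sigma}, part 2), we have
$F^{*}\zeta_{a}\equiv\pi^{N}y_{a}$ mod $\pi^{N+1}$. So $F$ factors through
$\Sigma^{\circ}$. The resulting map is an isomorphism over $T^{*}U$ on special
fibres, and hence
\[
\mathfrak{L}\times\mathbb{A}^{r}\xrightarrow{\sim}\Sigma^{\circ}.
\]
It follows that $\mathcal{A}\cong\cO_{\mathfrak{L}}$, and that
$\mathcal{A}/\pi\subset\cO_{\Sigma^{\circ}}/\pi$ is the sheaf of functions
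pulled back from $T^{*}Y$. This proves the claim.

The pullback of $\omega$ to $\Sigma^{\circ}$ is closed, and its contraction with
each $\partial/\partial y_{a}$ vanishes. So it is the pullback of a unique form
on $(T^{*}Y,\mathcal{A})$, locally equal to $\omega|_{\mathfrak{L}}$. This form
is closed. It reduces to the canonical form on $T^{*}Y$, and is therefore
nondegenerate.
\end{proof}

\section{Accessible modules}\label{sec:acc}

In this section we prove Theorem \ref{thm:acc}. We take $k$ algebraically closed
and $V=W(k)$. Then \eqref{eq:N} holds with $e=N=1$, so Lemmas \ref{lem:Taylor}
and \ref{lem:free} are available. The role of $\fZ$ will be played by a piece of
the universal extension of an abelian variety.

Write $C=C_{1}\times\cdots\times C_{s}$, lift each curve to $W(k)$, and let
$\mathfrak{C}$ be the product of the lifts. Let $\mathfrak{B}$ be the product of
their Jacobians, $u:\mathfrak{C}\to\mathfrak{B}$ an Abel--Jacobi map, and
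$\mathfrak{A}$ the dual of $\mathfrak{B}$. Special fibres are denoted by the
corresponding Roman letters, so $A=\Pic^{0}(C)$ and $Y=A\times X$.

Let $\mathfrak{B}^{\natural}\to\mathfrak{B}$ be the universal extension. By
\cite{MM}, Chapter I, it is the torsor under $H^{0}(\mathfrak{A},\Omega^{1})$
which parametrizes integrable connections on the line bundles classified by
$\mathfrak{B}$. Thus the Poincar\'e bundle $\cP$, pulled back to
$\mathfrak{A}\times\mathfrak{B}^{\natural}$, has an integrable connection
$\nabla$ along $\mathfrak{A}$.

\begin{lem}\label{lem:natural}
The scheme $X\times_{B}B^{\natural}$ lifts to a smooth closed formal subscheme
$\fZ$ of $\mathfrak{Q}=\mathfrak{C}\times_{\mathfrak{B}}\mathfrak{B}^{\natural}$.
\end{lem}

\begin{proof}
We first show that the pullback to $Q$ of any line bundle on $C$ lifts to
$\mathfrak{Q}$. The group $\Pic(C)$ is generated by line bundles from the
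factors, which lift, and by divisorial correspondences between two factors. The
latter have the form $(g,u)^{*}\cP$ for a morphism $g:C\to A$. Locally on
$\mathfrak{Q}$, lift the composite $Q\to C\to A$ to a morphism $\widetilde{g}$
into $\mathfrak{A}$, and pull $\cP$ back along $\widetilde{g}$ and the
projection to $\mathfrak{B}^{\natural}$. For two such lifts, the Taylor series
\[
\sum_{I}\frac{(\widetilde{g}_{1}^{*}x-\widetilde{g}_{2}^{*}x)^{I}}{I!}\,
\nabla_{\partial}^{I}
\]
converges by \eqref{eq:val}. It gives an isomorphism between the two pullbacks
which is the identity mod $p$, and these isomorphisms satisfy the cocycle
condition because $\nabla$ is integrable. So they glue to the required lift.

The direct image of $\cO_{Q}$ on $C$ is an increasing union of iterated
extensions of $\cO_{C}$. Hence $H^{1}(Q,\cO(X_{j}))=0$, and the equation of
$X_{j}$ lifts to a section of the lifted line bundle. These sections cut out
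$\fZ$, which is smooth because $X$ is a smooth complete intersection.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acc}]
1) Put $\fS=\mathfrak{A}\times\fZ$. Its special fibre has an affine projection
$q$ to $Y$, and it carries the line bundle $\cP$, which lifts $q^{*}\cL$. Let
$v_{1},\dots,v_{r}$ be a basis of $\Lie(\mathfrak{A})$. The operators
$\nabla_{v_{a}}$ on $\cP$ commute.

Let $U\subset Y$ be an affine open set with \'etale coordinates on which $\cL$
is trivial, lying over an affine open $X_{0}\subset X$. A chart over $U$ is now
simply a lift $\fU$ of $U$. Choose a lift $\varphi:\fS_{U}\to\fU$ of $q$, and
set
\[
T_{\fU}=\cP(\fS_{U})\otimes_{\cO(\fS_{U})}T_{\varphi}\subset
\Hom_{W(k)}(\cO(\fU),\cP(\fS_{U})),\qquad
M_{\fU}=T_{\fU}\Big/\sum_{a}\nabla_{v_{a}}T_{\fU}.
\]
By Lemma \ref{lem:Taylor} these right $\hD(\fU)$-modules do not depend on
$\varphi$.

The torsor $X\times_{B}B^{\natural}\to X$ has a section over $X_{0}$. This
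section gives a connection $\nabla'$ on $\cL$ along $A$, and fibre coordinates
$z_{a}$ such that $\nabla_{v_{a}}=\nabla'_{v_{a}}-z_{a}$ modulo $p$. Choose a
generator of $\cL$ on $U$, and lift its pullback to a generator of $\cP$ on
$\fS_{U}$. Then Lemma \ref{lem:free} shows that $M_{\fU}$ is free of rank one,
and that the canonical map
\[
(\cL\otimes_{\cO_{Y}}\cD_{Y})(U)\to M_{\fU}/p,\qquad
l\otimes P\mapsto q^{*}l\cdot\varphi^{*}\circ P,
\]
is an isomorphism.

An isomorphism of charts $\sigma$ acts by $P\mapsto P\circ\sigma^{*}$. This
respects the last map, and for an automorphism it is right multiplication by
$\sigma^{*}\in\hD(\fU)$. So, as in Proposition \ref{prop:glue}, the rings
$\End_{\hD(\fU)}(M_{\fU})$ glue to a sheaf $\cR$. It is locally isomorphic to
$\hD_{\fU}$, and its reduction is
$\mathcal{E}nd_{\cD_{Y}}(\cL\otimes\cD_{Y})=\cL\otimes\cD_{Y}\otimes\cL^{-1}$.

2) We use two facts from \cite{Do}. A coordinatized lift of Frobenius on $\fU$
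gives a map $\Phi:\cO_{\fU}\to\cO_{W(U)}$, and a
$(\hD_{W(U)}^{(0)},\hD_{\fU})$-bimodule
\[
\mathcal{B}_{\fU}=\Phi^{*}\hD_{\fU}\subset
\mathcal{H}om_{W(k)}(\cO_{\fU},\cO_{W(U)}).
\]
First, for $p>2$ this subsheaf does not depend on $\Phi$ (\cite{Do}, proof of
Theorem 3.6). Second, tensoring with $\mathcal{B}_{\fU}$ is an equivalence from
$\hD_{\fU}/p^{n}$-modules to accessible $\hD_{W(U)}^{(0)}/p^{n}$-modules, with
inverse $\mathcal{H}om(\mathcal{B}_{\fU},-)$, and accessibility is a local
condition (\cite{Do}, \S3.1).

By the first fact, $P\mapsto P\circ\sigma^{*}$ carries $\mathcal{B}_{\fU}$ to
$\mathcal{B}_{\fU'}$. An automorphism $\sigma$ acts on both $M_{\fU}$ and
$\mathcal{B}_{\fU}$ as right multiplication by $\sigma^{*}$, so it acts
trivially on $\mathcal{H}om_{\hD_{\fU}}(M_{\fU},\mathcal{B}_{\fU})$. These
sheaves therefore glue to a $(\hD_{W(Y)}^{(0)},\cR)$-bimodule $\mathcal{B}$. A
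basis of $M_{\fU}$ identifies the pair $(\cR,\mathcal{B})$ over $U$ with
$(\hD_{\fU},\mathcal{B}_{\fU})$. By the second fact, the adjoint functors
$\mathcal{B}\otimes_{\cR}-$ and $\mathcal{H}om(\mathcal{B},-)$ are then inverse
equivalences between $\cR/p^{n}$-modules and accessible
$\hD_{W(Y)}^{(0)}/p^{n}$-modules, since their unit and counit are isomorphisms
locally.
\end{proof}

\end{document}
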